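\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{fact}{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\polylog}{\operatorname{polylog}}

\begin{document}

\title{Dispersers of Optimal Degree: Explicit Constructions and Optimal Group Testing in Three Stages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We construct explicit dispersers whose degree is optimal up to a constant factor and whose entropy loss is an arbitrarily small power of the input length. They give explicit $(d,\ell)$-list-disjunct matrices of optimal size $\Theta(d\log(n/\ell))$ as soon as $\ell/d$ exceeds a constant times $2^{(\log(n/d))^\gamma}$, for any fixed $\gamma>0$. From these we obtain a deterministic polynomial time algorithm that finds up to $d$ positives among $n$ items in three stages, with the information theoretically optimal $O(d\log(n/d))$ tests, for all $d\le n/2$. To our knowledge, all earlier deterministic algorithms with this number of tests and a constant number of stages need time exponential in $d$ to construct their tests. We also construct, in polynomial time, two-stage algorithms with $d\log^{2+o(1)}n$ tests and $p$-selective families of size $p\log^{2+o(1)}n$.
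\end{abstract}

\section{Introduction}

A probabilistic argument can tell in a few lines how small a combinatorial structure may be, and then leave open for decades how to write one down. Group testing is a good example. At most $d$ out of $n$ items are positive, and a test reveals whether a chosen set contains a positive. Tests are grouped in stages, and the tests of one stage run in parallel. By counting, $\Omega(d\log(n/d))$ tests are necessary. A single stage calls for a superimposed code \cite{KS}. Good superimposed codes can be built in polynomial time \cite{PR}, but their length is essentially quadratic in $d$.

De Bonis, G\k{a}sieniec and Vaccaro \cite{DGV} proved that two stages suffice to meet the counting bound up to a constant. Their first stage is a selector, used as a \emph{list-disjunct matrix} \cite{INR}, that is, as a way of confining the positives to a short list of candidates. Cicalese and Vaccaro \cite{CV} unified these structures under the name of superselectors and gave a deterministic construction, which for group testing takes time $n^{O(d)}$. They asked whether optimal size can be had without this exponential dependence, and they observed that known explicit expanders and extractors do not give it. Indeed, the known efficient constructions have size $d\polylog n$ \cite{Ind,CK} or $d^{1+o(1)}\log n$ \cite{Che}; see also \cite{CN}. We know of no earlier deterministic polynomial time algorithm that uses $O(d\log(n/d))$ tests in \emph{any} constant number of stages.

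The obstacle is best stated in terms of dispersers. A disperser of degree $D$ and entropy loss $\lambda$ yields $O(dD)$ tests and leaves $O(d2^\lambda)$ candidates. Zuckerman's construction \cite{Zuc} has the right degree, but its loss is a constant fraction of the input length. The constructions with small loss \cite{TS,TUZ,GUV} have too large a degree.

In this paper we obtain optimal degree together with a loss that is an arbitrarily small power of the input length (Theorem~\ref{th:main}). This gives explicit list-disjunct matrices of optimal size for all list sizes above $d\,(n/d)^{o(1)}$, in the precise sense of Theorem~\ref{th:list}. It also gives an explicit three-stage algorithm with an optimal number of tests (Theorem~\ref{th:three}). Table~\ref{tab} compares these results with earlier ones.

We do not settle the question of \cite{CV} for selectors themselves. For selective families, and for two stages instead of three, our bounds carry an extra factor $\log^{1+o(1)}n$ when $d,p\le n^{1-\Omega(1)}$. Also, ``optimal'' always means up to a constant factor, and our constants are large.

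The construction lets one interval of the input choose the function that hashes everything to its left. This is the block-source extraction of Nisan and Zuckerman \cite{NZ}. The idea of trying many split points goes back to \cite{SSZ,TS,TUZ}, where it leads to polynomial degree. Here an interval of length $b$ is charged only $O(b)$ functions. A whole level of a tree of intervals then has linear cost, and we show that a constant number of levels suffices.

For this we need a disperser of linear degree and short output that works far below constant entropy rate. We derive it from the Reed--Muller reconstruction argument of Ta-Shma, Zuckerman and Safra \cite{TZS}, with the field generator and the random curves of Shaltiel and Umans \cite{SU}. Composing their encoding with the extractor of \cite{Zuc} makes the predictor in that argument right most of the time, so that unique decoding at constant rate is enough.

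\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|p{1.9cm}|p{1.9cm}|p{3.2cm}|p{4.3cm}|}
\hline
Structure & Lower bound & This paper & Earlier deterministic constructions\\
\hline\hline
Disperser from $\nu$ to $\mu=\nu-\Delta$ bits
& $D>\Delta-\lambda$
& $D=O(\Delta)$,\newline $\lambda=O(\Delta^\gamma)$
& $D=O(\nu)$, $\lambda=\gamma\nu$ \cite{Zuc}\newline
$D=\nu^{O(1)}$, $\lambda=O(\log\nu)$ \cite{TUZ}\newline
$D=\nu2^{O(\log^2\mu)}$, $\lambda=O(1)$ \cite{GUV}\\
\hline
$(d,\ell)$-list-disjunct
& $d\log\frac{n}{d+\ell}$
& $O(d\log\frac n\ell)$ for\newline $\ell\ge Cd\,2^{(\log(n/d))^\gamma}$
& $O(d\log\frac nd)$, $\ell=d$, time $n^{O(d)}$ \cite{CV}\newline
$d^{1+o(1)}\log n$, $\ell=O(d)$ \cite{Che}\newline
$O(d\log n)$, $\ell=dn^{\gamma}$, via \cite{Zuc}\\
\hline
Group testing
& $d\log\frac nd$
& $O(d\log\frac nd)$, 3 stages\newline $d\log^{2+o(1)}n$, 2 stages
& $O(d\log\frac nd)$, 2 stages, time $n^{O(d)}$ \cite{CV}\newline
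$d\polylog n$, 2 stages \cite{CK}\\
\hline
$p$-selective
& $\Omega(p\log\frac np)$ \cite{CMS}
& $p\log^{2+o(1)}n$
& $p\polylog n$ \cite{Ind}\\
\hline
\end{tabular}
\smallskip
\caption{Comparison with known bounds. Here $\gamma>0$ is any constant, and the time is polynomial unless stated otherwise. The disperser of \cite{TUZ} is of the weaker kind described after Definition~\ref{def}.}
\label{tab}
\end{table}

\section{The $(K,\eps)$-disperser}

Logarithms are in base 2. The parameters $\gamma,\eps\in(0,1)$ are constants, on which hidden constants may depend. The \emph{density} of $T\subseteq\zo^\mu$ is $|T|/2^\mu$.

The rows of a binary matrix are tests, its $n$ columns are items, and its \emph{size} is the number of rows. We name the columns by distinct strings of $\nu=\lceil\log n\rceil$ bits. A column is \emph{covered} by a set $P$ of columns if each of its 1's lies in a row where some column of $P$ has a 1. Thus, if $P$ is the set of positives, the covered columns are the items that appear in no negative test. A matrix is \emph{$(d,\ell)$-list-disjunct} if every set $P$ of at most $d$ columns covers fewer than $\ell$ columns outside $P$. It is \emph{explicit} if each entry is computable in time $\polylog n$.

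\begin{definition}\label{def}
A family of maps $h_1,\dots,h_D:\zo^\nu\to\zo^\mu$ is a \emph{$(K,\eps)$-disperser} if, for all sets $T_1,\dots,T_D\subseteq\zo^\mu$ of density at most $1-\eps$, the \emph{list}
$$\{x\in\zo^\nu : h_j(x)\in T_j \text{ for every } j\}$$
has fewer than $K$ elements. We call $D$ the \emph{degree}, $\eps$ the \emph{error}, and $\lambda=\log K-\mu$ the \emph{loss}. The family is \emph{explicit} if $h_j(x)$ is computable from $j$ and $x$ in polynomial time.
\end{definition}

Equivalently, every set of at least $K$ strings is mapped by some single $h_j$ onto a set of density greater than $1-\eps$. The more common definition asks this only of the union of the $D$ images.

Our main result is the following. It is proved in Section~\ref{sec:bounds}.

\begin{theorem}\label{th:main}
Fix $\gamma,\eps\in(0,1)$. For all $\mu\ge1$ and $\Delta\ge2$ there are explicit dispersers from $\mu+\Delta$ bits to $\mu$ bits, of error $\eps$, with
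\begin{enumerate}
\item[(a)] degree $O(\Delta)$ and loss $O(\Delta^\gamma)$;
\item[(b)] degree $\Delta^{1+o(1)}$ and loss $O(\log^3\Delta)$.
\end{enumerate}
\end{theorem}

There are two standard ways of turning a disperser into tests; compare \cite{Che} for the first and \cite{Ind,CK} for the second. A \emph{fibre} is a set of the form $h_j^{-1}(v)$.

\begin{lemma}\label{lem:direct}
If $2^\mu\ge2d$, the $D2^\mu$ fibres of a $(K,1/2)$-disperser are the rows of a matrix in which any $d$ or fewer columns cover fewer than $K$ columns.
\end{lemma}
\begin{proof}
The columns covered by $P$ form the list of the sets $T_j=h_j(P)$, and these have density at most $1/2$. \qed
\end{proof}

\begin{lemma}\label{lem:bucket}
Take a $(K,1/2)$-disperser of degree $D$ with $B=2^\mu$ output values, and let $L=\lceil 2d/B\rceil$. On each fibre put an $(L,\ell_0)$-list-disjunct matrix of size at most $m_0$, extended by zeros to the other columns. Together these matrices form a $(d,K+DB\ell_0)$-list-disjunct matrix of size at most $DBm_0$.
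\end{lemma}
\begin{proof}
Let $|P|\le d$, and let $T_j$ be the set of values $v$ with $|P\cap h_j^{-1}(v)|>L$. Then $|T_j|\le B/2$, so the list of the $T_j$ has fewer than $K$ elements. Any other column covered by $P$ lies in a fibre containing at most $L$ elements of $P$, and it is covered by them in the matrix of that fibre. Each fibre contributes fewer than $\ell_0$ such columns outside $P$. \qed
\end{proof}

We shall also use some known extractors. A family of maps $h_y:\zo^\nu\to\zo^\mu$, whose number (the degree) is a power of two, is a (strong) \emph{$(K,\eps)$-extractor} if the following holds. Whenever $X$ is uniform on a set of at least $K$ strings, the statistical distance of $h_y(X)$ from uniform is at most $\eps$ on average over $y$.

A $(K,\eps/2)$-extractor is a $(K,\eps)$-disperser, and an extractor remains one if its output is truncated. When $K>2^\nu$ both notions are vacuous, and a single constant map will do.

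\begin{fact}[Zuckerman \cite{Zuc}]\label{fact:Z}
For all constants $\delta,\eps\in(0,1)$ and all large enough $\nu$, there is an explicit $(2^{\delta\nu},\eps)$-extractor from $\nu$ to $\lfloor\delta\nu/2\rfloor$ bits of degree $O(\nu)$.
\end{fact}

\begin{fact}[Guruswami, Umans and Vadhan \cite{GUV}; see also \cite{Che}]\label{fact:G}
For every constant $\eps$ and all $\nu,\mu\ge1$, there is an explicit $(2^{\mu+O(1)},\eps)$-extractor from $\nu$ to $\mu$ bits of degree at most $\nu\,2^{O(\log^2(2\mu))}$.
\end{fact}

The next two lemmas make our bounds depend on $\Delta$ and not on $\nu$. They are instances of the technique of \cite{GW,RVW} for sources of high entropy. Their proofs are in the appendix.

\begin{lemma}\label{lem:R}
For every $\eps$ there is a constant $C_0$ with the following property. If $\Delta\ge1$ and $\nu\ge C_0\Delta$, then for some $a$ with $\Delta<a<C_0\Delta$ there is an explicit $(2^{\nu-\Delta},\eps)$-extractor $(R_y)$ from $\nu$ to $\nu-a$ bits, of degree $O(\Delta)$, such that each map $x\mapsto(R_y(x),\text{the last $a$ bits of }x)$ is a bijection.
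\end{lemma}

\begin{lemma}\label{lem:P}
For every $\eps$ and all $\mu\ge1$, $\Delta\ge2$, there is an explicit $(2^{\mu+O(1)},\eps)$-extractor from $\mu+\Delta$ to $\mu$ bits of degree $2^w$, where $1\le w=O(\log^2\Delta)$.
\end{lemma}

\section{Applications of the dispersers}

\noindent{\bf List-disjunct matrices of optimal size.}
Part (a) of Theorem~\ref{th:main} matches the counting bound. For example, when $d=n^{\Omega(1)}$ the next result applies already to lists of size $d^{1+o(1)}$.

\begin{theorem}\label{th:list}
For every $\gamma\in(0,1)$ there is a constant $C\ge 1$ such that, whenever
$$Cd\,2^{(\log(n/d))^\gamma}\le\ell\le n/4,$$
there is an explicit $(d,\ell)$-list-disjunct matrix with $n$ columns and size $O(d\log(n/\ell))$. In this range, every $(d,\ell)$-list-disjunct matrix has size at least $\frac d2\log(n/\ell)$.
\end{theorem}
\begin{proof}
Use Theorem~\ref{th:main}(a) with exponent $\gamma/2$ and error $1/2$. For some constant $A\ge1$ and every $\Delta'\ge2$, the disperser from $\mu+\Delta'$ to $\mu$ bits has loss
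$$\lambda\le\min\{(\Delta')^\gamma,\ \Delta'/2\}+A.$$
Put $C=2^{A+2}$, $\mu=\lceil\log 2d\rceil$ and $\Delta=\nu-\mu$, so that $2\le\Delta\le\log(n/d)$. Let
$$\Delta'=\min\{\Delta,\ \lceil 2\log(n/\ell)+2A+2\rceil\}.$$
Apply the disperser to the first $\mu+\Delta'$ bits of the column names. By Lemma~\ref{lem:direct} we get $O(\Delta'2^\mu)=O(d\log(n/\ell))$ rows, and any $d$ columns cover fewer than $2^{\mu+\lambda+\Delta-\Delta'}$ columns. If $\Delta'=\Delta$, this number is at most $4d\,2^{\Delta^\gamma+A}\le\ell$. Otherwise it is at most $2^{\nu-\Delta'/2+A}\le\ell$.

For the lower bound, the outcomes of the $m$ tests confine a set of $d$ positives to at most $d+\ell$ items. Hence
$$2^m\ge\binom nd\Big/\binom{d+\ell}{d}\ge\Big(\frac{n}{d+\ell}\Big)^d\ge\Big(\frac n{2\ell}\Big)^d\ge\Big(\frac n\ell\Big)^{d/2}.\qquad\qed$$
\end{proof}

\noindent{\bf Two-stage group testing.}
Part (b) gives much shorter lists at the price of more rows. Testing the listed items individually then completes the search.

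\begin{theorem}\label{th:two}
For all $d$ and $n$ there is an explicit $(d,\ell)$-list-disjunct matrix of size $d\log^{2+o(1)}n$ with $\ell=d\log^{1+o(1)}n$. Hence two stages and $d\log^{2+o(1)}n$ tests suffice, in polynomial time.
\end{theorem}
\begin{proof}
We may assume $d\le n$. Let $\lambda=O(\log^3\nu)$ be an integer, at least 2, which bounds the loss in Theorem~\ref{th:main}(b) for $\nu$ input bits, error $1/2$ and every output length.

For $L\le2^{\lambda+2}$, Fact~\ref{fact:G} and Lemma~\ref{lem:direct} give an $(L,O(L))$-list-disjunct matrix of size $L\nu\,2^{O(\log^2\lambda)}=L\nu^{1+o(1)}$. This settles the case $d<2^{\lambda+1}$.

Otherwise let $B$ be the largest power of two not exceeding $d/2^\lambda$. Theorem~\ref{th:main}(b) gives a $(d,1/2)$-disperser with $B$ output values and degree $D=\nu^{1+o(1)}$. For $L=\lceil2d/B\rceil$ we have $L\le2^{\lambda+2}$ and $BL\le3d$. Put the matrix above, restricted to the relevant columns, on each fibre, and apply Lemma~\ref{lem:bucket}. \qed
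\end{proof}

\noindent{\bf Optimal three-stage group testing.}
After the tests of Theorem~\ref{th:list}, the positives are so dense among the candidates that a wasteful second stage does no harm.

\begin{theorem}\label{th:three}
There is a deterministic algorithm, running in time polynomial in $n$, that for all $1\le d\le n/2$ identifies any set of at most $d$ positives among $n$ items in three stages, with $O(d\log(n/d))$ tests.
\end{theorem}
\begin{proof}
We first refine Theorem~\ref{th:two} for dense instances.

\smallskip\noindent
{\em Claim.} For $d\le n/2$ there is an explicit $(d,\ell)$-list-disjunct matrix for which both the size and $\ell$ are $O(d\log^4(n/d))$.

\smallskip\noindent
Let $\Delta=\nu-\lfloor\log d\rfloor=\Theta(\log(n/d))$, and let $C_0$ be given by Lemma~\ref{lem:R} for $\eps=1/4$. If $\nu<C_0\Delta$, the claim follows from Theorem~\ref{th:two}. Otherwise Lemma~\ref{lem:R} gives a $(d,1/2)$-disperser of degree $O(\Delta)$ with $B=2^{\nu-a}\le d$ output values. The elements of each of its fibres are distinguished by their last $a=O(\Delta)$ bits. Let $L=\lceil2d/B\rceil\le3d/B$. Theorem~\ref{th:two}, for $L$ positives and $2^a$ columns, provides each fibre with a matrix whose size and list size are $O(L\Delta^3)$. The claim now follows from Lemma~\ref{lem:bucket}.

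\smallskip
Let $C$ be the constant of Theorem~\ref{th:list} for $\gamma=1/4$, and put $\ell=\lceil Cd\,2^{(\log(n/d))^{1/4}}\rceil$. If $\ell>n/4$, then $n=O(d)$ and we test all items individually. Otherwise we proceed as follows.
\begin{enumerate}
\item Run the $O(d\log(n/d))$ tests of Theorem~\ref{th:list}, and discard the items that appear in a negative test. At most $n'=d+\ell$ items remain, and $\log(n'/d)=O((\log(n/d))^{1/4})$.
\item Renumber the remaining items and run the tests of the Claim for $n'$ columns. This takes $O(d\log^4(n'/d))=O(d\log(n/d))$ tests and leaves $O(d\log(n/d))$ candidates.
\item Test each candidate individually.
\end{enumerate}
No positive is ever discarded, and each step takes polynomial time. \qed
\end{proof}

\noindent{\bf Selective families.}
A row \emph{isolates} a column $x$ of a set $S$ if $x$ is the only column of $S$ with a 1 in that row. A matrix is \emph{$p$-selective} if every nonempty set of at most $p$ columns has an isolated column. Such matrices are the basic tool for deterministic broadcasting in radio networks \cite{CMS}.

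\begin{theorem}
A $p$-selective matrix with $n$ columns and size $p\log^{2+o(1)}n$ can be constructed in time polynomial in $n$.
\end{theorem}
\begin{proof}
We use two known results.
\begin{enumerate}
\item[(i)] For $q$ a power of two and $r\ge1$, there are explicit maps $f_y:\F_q^\nu\to\F_q^r$, $y\in\F_q$, such that $\sum_y|f_y(S)|\ge(q-\nu r)|S|$ whenever $|S|\le2^r$ \cite{GUV}.
\item[(ii)] For $k\le i\le N$ one can build, in time polynomial in $N$, a matrix with $N$ columns and size $\frac{i^2}{i-k+1}\polylog N$ in which every set of $i$ columns has at least $k$ isolated columns \cite{CK}.
\end{enumerate}
Let $\lambda$ be as in the proof of Theorem~\ref{th:two}. We first build an $L$-selective matrix of size $L\nu^{1+o(1)}$ for each $L=2^r$ with $1\le r\le\lambda+2$.

Let $q$ be the least power of two with $q\ge10\nu r$. Stack the matrices (ii) with $N=q^r$ and $k=i-\lfloor i/4\rfloor$, for $i=1,2,4,\dots,L$. Padding a set to the next power of two shows that this stack isolates more than half of any nonempty set of at most $L$ points of $\F_q^r$. Pull the stack back along each $f_y$. The total size is $qL\polylog N=L\nu^{1+o(1)}$, and $N=n^{o(1)}$.

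If $1\le|S|\le L$, then (i) gives a $y$ with $|f_y(S)|\ge0.9|S|$. At most a ninth of the points of $f_y(S)$ then have more than one preimage in $S$. So some isolated point of $f_y(S)$ has a unique preimage, and that preimage is isolated in $S$.

Now consider the sets $S$ with $j/2<|S|\le j$, where $j$ is a power of two. If $j\le2^{\lambda+2}$, the matrix just built handles them. Otherwise take from Theorem~\ref{th:main}(b) a $(j/2,1/2)$-disperser with $B=j/2^{\lambda+1}$ output values, and put an $L$-selective matrix on each fibre, with $L=2j/B=2^{\lambda+2}$. For one of the maps, $S$ meets more than $B/2$ fibres, while fewer than $B/2$ fibres contain more than $L$ elements of $S$. So some fibre contains between 1 and $L$ elements of $S$, and one of them is isolated. This uses $j\nu^{2+o(1)}$ rows. Summing over the powers of two $j<2p$ completes the proof. \qed
\end{proof}

\noindent{\bf Error reduction.}
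Suppose an algorithm uses $\mu$ random bits and has one-sided error at most $1/2$. Run it on $h_1(x),\dots,h_D(x)$ for a uniform $x$. Taking every $T_j$ to be the set of bad random strings shows that all runs fail with probability less than $2^{\lambda-\Delta}$. By Theorem~\ref{th:main}(a), error $2^{-k}$ is thus reached with $O(k)$ runs and $\mu+k+O(k^\gamma)$ random bits.

\section{Bounds on the degree of a $(K,\eps)$-disperser}\label{sec:bounds}

We start with the folklore lower bound, which shows that the degree in Theorem~\ref{th:main}(a) is optimal.

\begin{proposition}
A disperser from $\mu+\Delta$ to $\mu\ge1$ bits with error $\eps\le1/2$ and loss $\lambda$ has degree $D>\Delta-\lambda$.
\end{proposition}
\begin{proof}
Some $2^{\mu+\Delta-D}$ or more strings agree on the first bit of every $h_j$. They lie in the list of $D$ sets of density $1/2$, so $2^{\mu+\Delta-D}<2^{\mu+\lambda}$. \qed
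\end{proof}

The upper bound rests on two lemmas. The first gives linear degree with a short output. The second turns a short output into a long one.

\begin{lemma}\label{lem:short}
Fix an integer $c\ge1$ and $\eps\in(0,1)$. For all $b\ge2$ and $w\ge1$ there is an explicit $(2^s,\eps)$-disperser from $b$ to $w$ bits, of degree $O(b)$, with $s=O(w\,b^{1/c}\log b)$.
\end{lemma}
\begin{proof}
{\em Parameters.} Let $\delta=1/200$. By Fact~\ref{fact:Z}, for some $W=O(w)$ there is a $(2^{\delta W},\eps)$-disperser $(Z_y)$ from $W$ to $w$ bits of degree $O(W)$.

Let $\theta=2c+2$, and let $q_0$ be a large enough power of two, depending only on $c$. Let $q\ge q_0$ be the least power of two such that
$$\rho^c\log q\ge b,\qquad\text{where }\rho=\lfloor q/(2c\theta)\rfloor .$$
By minimality, $q^c\log q=O(b)$. Put
$$s=(c\theta+qW)\log q+1=O(w\,b^{1/c}\log b).$$
If $W>q^c$, then $s>b$ and the statement is vacuous. So assume $W\le q^c$, and let $M\le2q^c$ be the least multiple of $W$ with $M\ge q^c-1$.

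\smallskip\noindent
{\em Construction.} Identify $\F_q^c$ with $\F_{q^c}$ by an $\F_q$-linear map, and fix a generator $\omega$ of $\F_{q^c}^*$. Fix a code $\mathrm{Enc}:\F_q\to\zo^\kappa$ with $\kappa=6\log q$ and minimum distance greater than $\kappa/4$. The greedy Gilbert--Varshamov procedure gives one. All of these objects are found in time polynomial in $b$.

Read $x\in\zo^b$, padded with zeros, as the coefficients of a polynomial $f$ in $c$ variables over $\F_q$, of degree less than $\rho$ in each variable. Cut the sequence
$$f(\omega^0),\ f(\omega^1),\ \dots,\ f(\omega^{M-1})$$
into $M/W$ consecutive blocks of length $W$. For a block $j$ and $1\le r\le\kappa$, let $z_{j,r}(x)\in\zo^W$ consist of the $r$-th bits of the encodings of the $W$ symbols in the block. The maps of the disperser are
$$g_{j,r,y}(x)=Z_y(z_{j,r}(x)).$$
Their number is $(M/W)\cdot\kappa\cdot O(W)=O(b)$.

\smallskip\noindent
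{\em A predictor.} Fix sets $T_{j,r,y}$ of density at most $1-\eps$, and let $x$ be in their list. Then $z_{j,r}(x)$ belongs to
$$\Lambda_{j,r}=\{z\in\zo^W: Z_y(z)\in T_{j,r,y}\text{ for all }y\},$$
which has fewer than $2^{\delta W}$ elements.

Predict each bit of $z_{j,r}(x)$ by a majority vote among the words of $\Lambda_{j,r}$ that agree with $z_{j,r}(x)$ on the preceding bits. This is the halving algorithm \cite{Lit}. Each mistake at least halves the set of voters, and this set always contains $z_{j,r}(x)$. So there are at most $\delta W$ mistakes for each pair $(j,r)$, and at most $\delta M\kappa$ in all.

Next, predict $f(\omega^i)$ to be the symbol whose encoding is nearest to the $\kappa$ predicted bits. This is wrong only if more than $\kappa/8$ of those bits are wrong. Hence it is wrong for at most $8\delta M\le0.08\,q^c$ indices $i$.

Restricting to $0\le i<q^c-1$, we have a rule that predicts $f(u)$, for each $u\ne0$, from $u$ and the values $f(\omega^{-1}u),\dots,f(\omega^{-(W-1)}u)$. The rule depends on the sets $T_{j,r,y}$ but not on $x$. Let $E\subseteq\F_{q^c}$ consist of $0$ and of the points where the rule is wrong for $f$. Since $q\ge q_0$, we have $|E|\le q^c/10$.

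\smallskip\noindent
{\em A good curve.} Let $\Gamma$ be a uniformly random polynomial of degree less than $\theta$ with coefficients in $\F_{q^c}$. For each $i$, the $q$ points $\omega^i\Gamma(\tau)$, $\tau\in\F_q$, are uniform and $\theta$-wise independent. Let $X_i$ be the number of $\tau\in\F_q$ with $\omega^i\Gamma(\tau)\in E$. Then $\mathbb{E}X_i\le q/10$.

Expand $\mathbb{E}(X_i-\mathbb{E}X_i)^\theta$ as a sum over $\theta$-tuples of values of $\tau$. A term vanishes unless each value in its tuple occurs at least twice. At most $\theta^\theta q^{\theta/2}$ terms remain, and each is at most 1. As $\theta$ is even, Markov's inequality gives
$$\Pr[X_i\ge q/5]\le(10\theta)^\theta q^{-\theta/2}=(10\theta)^\theta q^{-c-1}.$$
There are fewer than $q^c$ distinct powers $\omega^i$. So, as $q\ge q_0$, there is a $\Gamma$ with $X_i<q/5$ for all $i$. Fix one.

\smallskip\noindent
{\em Reconstruction.} Let $f_i(\tau)=f(\omega^i\Gamma(\tau))$ for $\tau\in\F_q$. Multiplication by $\omega^i$ is $\F_q$-linear, so $f_i$ is a polynomial over $\F_q$ of degree less than $c\rho\theta\le q/2$.

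Suppose that $\Gamma$ and $f_{i-1},\dots,f_{i-W}$ are known. The rule then predicts $f_i(\tau)$ correctly for all but fewer than $q/5$ values of $\tau$. Two distinct polynomials of degree less than $q/2$ differ in more than $q/2$ points, so $f_i$ is determined. By induction, $\Gamma$ and $f_0,\dots,f_{W-1}$ determine every $f_i$.

Since $0\in E$, some $\Gamma(\tau)$ is nonzero, and then $\omega^i\Gamma(\tau)$ runs through all nonzero points. The values of $f$ at these points determine $f$, because $\rho\le q-1$. Therefore each $x$ in the list is determined by a tuple $(\Gamma,f_0,\dots,f_{W-1})$. There are at most $q^{c\theta}q^{qW}<2^s$ such tuples. \qed
\end{proof}

\begin{lemma}\label{lem:tree}
Let $t\ge2$, $c\ge1$, $s\ge1$ and $K_0\ge2^\mu$. Suppose that we are given
\begin{itemize}
\item an explicit $(K_0,\eps/2)$-extractor $(P_z)_{z\in\zo^w}$ from $\mu+t^c$ to $\mu$ bits;
\item for each $i=1,\dots,c$, an explicit $(2^s,\eps/2)$-disperser $(g^{(i)}_y)$ from $t^i$ to $w$ bits, of degree $D_i$.
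\end{itemize}
Then there is an explicit $(K,\eps)$-disperser from $\mu+t^c$ to $\mu$ bits with
$$D=\sum_{i=1}^c t^{c-i}D_i\qquad\text{and}\qquad K=(D+2)\,K_0\,2^{cts}.$$
\end{lemma}
\begin{proof}
Build a complete $t$-ary tree of intervals on the last $t^c$ positions of the input. The root is the set of all these positions, and the leaves are the single positions. Each interval of length $t^i$, $i\ge1$, is divided into $t$ consecutive children of length $t^{i-1}$.

For an interval $I$, let $x_I$ be the part of $x$ inside $I$. Let $x_{<I}$ be the string obtained from $x$ by setting to zero all bits in $I$ and to the right of $I$. For every $i\ge1$, every interval $I$ of length $t^i$ and every $y$, the disperser contains the map
$$h_{I,y}(x)=P_z(x_{<I}),\qquad\text{where } z=g^{(i)}_y(x_I).$$
The number of these maps is $D$.

Fix sets $T_{I,y}\subseteq\zo^\mu$ of density at most $1-\eps$, and let $S$ be their list. For a string $u\in\zo^{\mu+t^c}$ put
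$$T_{I,y}(u)=\{z\in\zo^w : P_z(u)\in T_{I,y}\}.$$
Call $u$ \emph{exceptional for $I$} if $T_{I,y}(u)$ has density greater than $1-\eps/2$ for some $y$. By convention, no string is exceptional for a leaf.

\smallskip\noindent
{\em Claim 1.} There are at most $DK_0$ pairs $(I,u)$ such that $u$ is exceptional for $I$.

\smallskip\noindent
Suppose that, for some $(I,y)$, at least $K_0$ strings $u$ give $T_{I,y}(u)$ density greater than $1-\eps/2$. Let $U$ be uniform on them. Then $\Pr_{z,U}[P_z(U)\in T_{I,y}]>1-\eps/2$, whereas $T_{I,y}$ has density at most $1-\eps$. This contradicts the extractor property. Summing over the $D$ pairs $(I,y)$ proves the claim.

\smallskip\noindent
{\em Claim 2.} If $u$ is not exceptional for $I$, then $x_I$ takes at most $2^s$ values among the strings $x\in S$ with $x_{<I}=u$.

\smallskip\noindent
This is clear for a leaf. If $I$ has length $t^i$ with $i\ge1$, then $g^{(i)}_y(x_I)\in T_{I,y}(u)$ for all $y$. All these sets have density at most $1-\eps/2$, so the disperser property applies.

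\smallskip
We now count $S$. Say that $I$ is \emph{marked} for $x$ if $x_{<I}$ is exceptional for $I$. Only $\mu$ positions precede the root. So, by Claim~2, the root is unmarked for at most $2^{\mu+s}$ strings of $S$.

For any other $x\in S$, start at the root and repeatedly move to the \emph{rightmost} marked child. This stops at a marked interval $I(x)$ that has no marked child. It is not a leaf, since leaves are unmarked.

For an interval $I$ that is not a leaf, let $\mathcal F(I)$ consist of the children of $I$, together with the right siblings of $I$ and of its ancestors. This family has at most $ct$ members, and it partitions the positions from the left end of $I$ to the end of the string. By the choice of the path, every member of $\mathcal F(I(x))$ is unmarked for $x$.

Fix one of the pairs $(I,u)$ counted in Claim~1, and consider the strings $x\in S$ with $I(x)=I$ and $x_{<I}=u$. Reveal the parts $x_J$, $J\in\mathcal F(I)$, from left to right. When $J$ is reached, $x_{<J}$ is already known and is not exceptional for $J$. By Claim~2, there are at most $2^s$ choices for $x_J$. Hence there are at most $2^{cts}$ such strings $x$. Altogether,
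$$|S|\le2^{\mu+s}+DK_0\,2^{cts}<K.\qquad\qed$$
\end{proof}

It remains to choose the shape of the tree.

\begin{proof}[of Theorem \ref{th:main}]
We choose $t$ and $c$ with $\Delta\le t^c=O(\Delta)$ and construct a disperser on $\mu+t^c$ input bits. Padding the input with zeros then gives one on $\mu+\Delta$ bits. Take $(P_z)$ from Lemma~\ref{lem:P}, so that $K_0=2^{\mu+O(1)}$ and $w=O(\log^2\Delta)$. Lemma~\ref{lem:tree} gives loss
$$\lambda\le cts+\log D+O(1).$$

(a) Let $c=\lceil3/\gamma\rceil$ and $t=\lceil\Delta^{1/c}\rceil$, so that $t^c\le2^c\Delta$. Apply Lemma~\ref{lem:short} with this $c$ to each length $b=t^i$. Since $b^{1/c}\le t$, we obtain $D_i=O(t^i)$ and $s=O(wt\log\Delta)$. Thus
$$D=O(ct^c)=O(\Delta),\qquad \lambda=O(\Delta^{2/c}\log^3\Delta)=O(\Delta^\gamma).$$

(b) Let $t=2$ and $c=\lceil\log\Delta\rceil$. Fact~\ref{fact:G} provides $s=w+O(1)$ and $D_i\le2^i\,2^{O(\log^2(2w))}$. Thus
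$$D\le c\,2^c\,2^{O(\log^2(2w))}=\Delta^{1+o(1)},\qquad\lambda=O(\log^3\Delta).\qquad\qed$$
\end{proof}

\begin{remark}
The loss in Lemma~\ref{lem:tree} comes mainly from the intervals of $\mathcal F(I)$, each of which may hide up to $s$ bits. By Lemma~\ref{lem:direct}, a disperser of degree $O(\Delta)$ and loss $\log\Delta+O(1)$ would reduce the three stages of Theorem~\ref{th:three} to two. We do not know how to construct one.
\end{remark}

\appendix
\bigskip
\centerline{\bf\large APPENDIX}

\section{The proof of Lemma \ref{lem:R}}

We use the Margulis--Gabber--Galil expander \cite{GG,HLW}. For every integer $N\ge2$ it provides eight explicit permutations of $\mathbb Z_N^2$ with the following property: applying a uniformly random one of them multiplies the Euclidean distance of any distribution from uniform by at most $5\sqrt2/8<0.9$.

Let $\eta=\eps/3$, let $C_1$ be a large integer depending on $\eta$, and put $C_0=C_1+3$. Choose $a\in\{C_1\Delta,C_1\Delta+1\}$ so that $\nu-a$ is even, and identify $\zo^{\nu-a}$ with $\mathbb Z_N^2$. Let $j=\lfloor a/12\rfloor$. A string $e\in\zo^{3j}$ specifies $j$ of the eight permutations; let $\sigma_e$ be their composition.

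By Fact~\ref{fact:Z} there is a $(2^{a/2},\eta)$-extractor $(Z_y)$ from $a$ to $3j$ bits of degree $O(a)$. Write $x=(v,u)$, where $u$ consists of the last $a$ bits, and define
$$R_y(v,u)=\sigma_{Z_y(u)}(v).$$
For fixed $y$ and $u$ this is a permutation of the values of $v$, which gives the bijection property.

Let $(V,U)$ be uniform on a set $S$ with $|S|\ge2^{\nu-\Delta}$. The values $v$ that have fewer than $\eta2^{a-\Delta}$ extensions in $S$ have total probability at most $\eta$. For large $C_1$ we have $\eta2^{a-\Delta}\ge2^{a/2}$, so the extractor applies to $U$ conditioned on any other value of $V$. Hence, on average over $y$, the pair $(V,Z_y(U))$ is within $2\eta$ of $(V,e)$, where $e$ is uniform and independent of $V$.

No value of $V$ has probability greater than $2^a/|S|\le2^\Delta/N^2$. So $V$ is at Euclidean distance at most $2^{\Delta/2}/N$ from uniform. By expansion and the Cauchy--Schwarz inequality, $\sigma_e(V)$ is at statistical distance at most $0.9^j\,2^{\Delta/2}$ from uniform. This is at most $\eta$ for large $C_1$. The total error is at most $3\eta=\eps$. \qed

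\section{The proof of Lemma \ref{lem:P}}

Let $\nu=\mu+\Delta$, and let $C_0$ be the constant of Lemma~\ref{lem:R} for error $\eps/3$. If $\nu<C_0\Delta$, use Fact~\ref{fact:G}.

Otherwise take $(R_y)$ and $a$ from Lemma~\ref{lem:R}. By Fact~\ref{fact:G}, for a constant $A\ge0$ there is a $(2^{a-\Delta+A},\eps/3)$-extractor $(G_{y'})$ from $a$ to $a-\Delta$ bits of degree $2^{O(\log^2\Delta)}$. Define
$$P_{y,y'}(x)=\big(R_y(x),\ G_{y'}(\text{the last $a$ bits of }x)\big).$$
The output has $\mu$ bits, and the degree is $2^{O(\log^2\Delta)}$.

Let $X$ be uniform on a set $S$ with $|S|\ge2^{\mu+A+1}$, and let $\delta_y$ be the distance of $R_y(X)$ from uniform. The average of $\delta_y$ is at most $\eps/3$.

Call a value $v$ \emph{light} if fewer than $2^{a-\Delta+A}$ strings of $S$ have $R_y(x)=v$. A light value has less than half of its uniform probability, so the light values have total probability at most $\delta_y$. Conditioned on any other value, the last $a$ bits of $X$ are uniform on at least $2^{a-\Delta+A}$ strings, by the bijection property. So, on average over $y'$, the distance of $P_{y,y'}(X)$ from uniform is at most $2\delta_y+\eps/3$. Averaging over $y$ gives at most $\eps$. \qed

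\end{document}
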